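\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\begin{document}

\title[A short proof of a trace theorem]
{A short proof of the trace theorem for Martinet-type vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_1=\partial_x$ and $X_2=\partial_y+|x|^\alpha\partial_z$ in $\R^3$.
For $\alpha\ge1$ and $p>1$, Gerosa, Monti and Morbidelli showed that the
$L^p$ norms of $X_1f$ and $X_2f$ on the half-space $z\ge0$ control an
intrinsic Besov seminorm of $f$ on the plane $z=0$. We give a short,
self-contained proof, based on one family of curves and on a pointwise
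estimate by one-dimensional maximal functions. The proof treats
characteristic and noncharacteristic points together and is valid for every
$\alpha>0$.
\end{abstract}

\maketitle

\section{Introduction}

Gagliardo's trace theorem \cite{Ga} says that, for $p>1$ and $s=1-1/p$, a
function $f$ of class $C^1$ on the closed half-space $\R^n_+$ satisfies
\[
 \int_{\R^{n-1}\times\R^{n-1}}
 \frac{|f(u,0)-f(v,0)|^p}{|u-v|^{n-1+ps}}\,du\,dv
 \le C\int_{\R^n_+}|\nabla f|^p .
\]
This note concerns its counterpart for the vector fields
\[
 X_1=\frac{\partial}{\partial x},\qquad
 X_2=\frac{\partial}{\partial y}+|x|^\alpha\frac{\partial}{\partial z}
\]
in $\R^3$, which span the Martinet distribution if $\alpha=2$.

Write $Xf=(X_1f,X_2f)$ and $\R^3_+=\{z\ge0\}$, and regard $\R^2$ as the
boundary plane $\Sigma=\{z=0\}$. Along the line $x=0$ of this plane neither
vector field points into the half-space; these are the characteristic points.
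We equip $\Sigma$ with the perimeter measure $d\mu=|x|^\alpha dx\,dy$ and
with the restriction of the Carnot-Carath\'eodory metric $d$ of $X_1,X_2$,
and we put $B(u,r)=\{v\in\Sigma: d(u,v)<r\}$.

\begin{theorem}\label{main}
Let $\alpha>0$, $1<p<\infty$ and $s=1-1/p$. For all $f\in C^1(\R^3_+)$,
\begin{equation}\label{trace}
 \int_{\Sigma\times\Sigma}
 \frac{|f(u)-f(v)|^p}{d(u,v)^{ps}\,\mu(B(u,d(u,v)))}\,d\mu(u)\,d\mu(v)
 \le C_{\alpha,p}\int_{\R^3_+}|Xf|^p\,dx\,dy\,dz .
\end{equation}
\end{theorem}

For $\alpha\ge1$ this is the main theorem of Gerosa, Monti and Morbidelli
\cite{GMM}. The range $0<\alpha<1$ requires no extra work in our proof.

The seminorm in \eqref{trace} goes back to Danielli, Garofalo and Nhieu
\cite{DGN}. Their trace theorem, like the later ones of Mal\'y \cite{Ma} and
of Gibara and Shanmugalingam \cite{GS} in metric spaces, applies to uniform
domains with a suitably regular boundary measure. These hypotheses have to be
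verified in each example. For subelliptic trace theorems on noncharacteristic
boundaries, see \cite{BP,MM,Str}. Characteristic points are allowed in
\cite{BCX} for the Heisenberg group and in \cite{MM} for the Grushin plane.

The proof in \cite{GMM} follows Gagliardo's method of integrating along
curves. After establishing a ball-box theorem in $\R^3$, it joins each pair
$u,v$ by one path, with five arcs near the characteristic line and six arcs
away from it. This gives eleven integrals, to be estimated by changes of
variables, several of which are only implicitly defined.

We join $u$ and $v$ instead to every point $w$ of an auxiliary rectangle in
$\Sigma$, by three arcs of $X_2$, $X_1$ and $-X_2$, and we average over $w$.
This simplifies the argument in three ways.
\begin{itemize}
\item[--] The same curves serve at every distance from the characteristic
line, and their parameters solve a linear equation.
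\item[--] They also give the size of the balls in $\Sigma$, so no ball-box
theorem in $\R^3$ is needed.
\item[--] The average is bounded by maximal functions evaluated on the two
integral curves of $X_2$ issuing from $u$ and $v$. Only one integral is then
left to estimate.
\end{itemize}
The only results we quote are the maximal theorem on the line and Hardy's
inequality.

Several ingredients have earlier sources. Paths with the pattern
$X_2,X_1,X_2,X_1,X_2$ occur in \cite[Section~5]{GMM}, where a third point is
also used to reorder pairs. Our last step, Hardy's inequality along $X_2$,
corresponds to the estimate of the integral $I_1$ there. For $\alpha\ge1$,
Propositions \ref{box} and \ref{doubling} below are, up to constants,
contained in \cite[Sections~2 and~3]{GMM}; we prove them directly. Averaging
over horizontal paths is a standard route to Poincar\'e inequalities
\cite{LM}. The iteration of one-dimensional maximal operators comes from
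\cite{JMZ}, and our pointwise estimate is in the spirit of Haj\l asz's
inequality \cite{Ha} and of its Besov version \cite{KYZ}.

\medskip\noindent\textbf{Notation.}
Subscripts on a constant $C$ list the parameters it depends on, and
$a\simeq b$ stands for $C_\alpha^{-1}b\le a\le C_\alpha b$. We fix
\[
 A=4\max\{\alpha,1/\alpha\},\qquad K=3A^2 .
\]

\section{Structure of the metric on the boundary}

The distance $d(q,q')$ is the infimum of all $T$ for which some Lipschitz
curve $c:[0,T]\to\R^3$ goes from $q$ to $q'$ and satisfies
$\dot c=a_1X_1(c)+a_2X_2(c)$ with $a_1^2+a_2^2\le1$ a.e. Both $d$ and $\mu$
are invariant under the reflection $x\mapsto-x$. The flows of the vector
fields are
\[
 \e^{tX_1}(x,y,z)=(x+t,y,z),\qquad
 \e^{tX_2}(x,y,z)=(x,y+t,z+|x|^\alpha t).
\]
For $u=(x,y)\in\Sigma$ and $t\ge0$ we write
\[
 \gamma_u(t)=\e^{tX_2}(x,y,0)=(x,y+t,|x|^\alpha t)\in\R^3_+ .
\]

Given $u=(x,y)$ and $r>0$, set
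\[
 \kappa=\frac{r}{|x|+r},\qquad \ell=A\kappa r,\qquad
 Q(u,r)=[x-r,x+r]\times[y-\ell,y+\ell].
\]
When $x\ge0$ we also use the auxiliary rectangle
\[
 R(u,r)=[x+2r,x+3r]\times[y+\ell,y+2\ell].
\]

The geometry rests on one elementary estimate. If $x\ge0$,
$|\sigma-x|\le r$ and $x+2r\le\xi\le x+3r$, then
\begin{equation}\label{lambda}
 \frac{\kappa}{A}\le 1-\frac{|\sigma|^\alpha}{\xi^\alpha}\le A\kappa .
\end{equation}
Indeed, $r\le\xi-|\sigma|\le4r$ and $x+r\le\xi\le3(x+r)$. Hence
$\theta=|\sigma|/\xi\in[0,1)$ satisfies $\kappa/3\le1-\theta\le4\kappa$, and
\eqref{lambda} follows from
$\min\{1,\alpha\}(1-\theta)\le1-\theta^\alpha\le\max\{1,\alpha\}(1-\theta)$.

\begin{lemma}\label{curves}
Let $u=(x,y)$ with $x\ge0$, and let $r>0$. For $v=(x',y')\in Q(u,r)$ and
$w=(\xi,\eta)\in R(u,r)$ put
\begin{equation}\label{param}
 \lambda=1-\frac{|x'|^\alpha}{\xi^\alpha},\qquad
 h=\xi-x',\qquad t=\frac{\eta-y'}{\lambda}.
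\end{equation}
Then the numbers $t$, $h$ and $(1-\lambda)t$ lie in $[0,Kr]$, and
\begin{equation}\label{meet}
 \e^{hX_1}\gamma_v(t)=\gamma_w\big((1-\lambda)t\big).
\end{equation}
Thus, following $X_2$, $X_1$ and $-X_2$ for these three times, we go from $v$
to $w$ inside $\R^3_+$.
\end{lemma}

\begin{proof}
We have $r\le h\le4r$ and $0\le\eta-y'\le3\ell$. By \eqref{lambda},
$\kappa/A\le\lambda\le1$, so $0\le t\le3A\ell/\kappa=Kr$. Since
$\eta-\lambda t=y'$ and $(1-\lambda)\xi^\alpha=|x'|^\alpha$, both sides of
\eqref{meet} equal $(\xi,y'+t,|x'|^\alpha t)$.
\end{proof}

\begin{proposition}\label{box}
For all $u\in\Sigma$ and $r>0$,
\[
 B(u,r)\subset Q(u,r)\subset B(u,7Kr).
\]
\end{proposition}

\begin{proof}
By reflection, we may take $u=(x,y)$ with $x\ge0$.

\step{Step 1.} Let $v=(x',y')\in B(u,r)$, and let
$c=(c_1,c_2,c_3):[0,T]\to\R^3$ be a curve from $u$ to $v$ as in the
definition of $d$, with $T<r$. Then $|c_1-x|\le r$ on $[0,T]$, so
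$|x'-x|\le r$. Both endpoints lie in $\Sigma$, which gives
$\int_0^T|c_1|^\alpha\dot c_2\,d\tau=\int_0^T\dot c_3\,d\tau=0$. Therefore,
by \eqref{lambda} and $|\dot c_2|\le1$,
\[
 |y'-y|=\bigg|\int_0^T\Big(1-\frac{|c_1|^\alpha}{(x+2r)^\alpha}\Big)
 \dot c_2\,d\tau\bigg|\le A\kappa r=\ell .
\]
This proves the first inclusion.

\step{Step 2.} Let $v\in Q(u,r)$ and pick any $w\in R(u,r)$. Lemma
\ref{curves} gives $d(v,w)\le3Kr$. It also gives $d(u,w)\le3Kr$, because
$u\in Q(u,r)$. Hence $d(u,v)\le6Kr$.
\end{proof}

In particular, $d$ is finite and continuous on $\Sigma\times\Sigma$, and it
vanishes only on the diagonal.

\section{Doubling property}

The only information about balls that we need besides Proposition \ref{box}
is the following.

\begin{proposition}\label{doubling}
For $u=(x,y)\in\Sigma$ and $r>0$ we have
$\mu(B(u,r))\simeq r^3(|x|+r)^{\alpha-1}$. Consequently,
\begin{equation}\label{doub}
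 \mu(B(u,3r))\le C_\alpha\,\mu(B(u,r)).
\end{equation}
\end{proposition}

\begin{proof}
We compute
\[
 \mu(Q(u,r))=2\ell\int_{x-r}^{x+r}|\sigma|^\alpha d\sigma
 \simeq\ell\,r\,(|x|+r)^\alpha=A\,r^3(|x|+r)^{\alpha-1}.
\]
Now use the inclusions $Q(u,r/(7K))\subset B(u,r)\subset Q(u,r)$.
\end{proof}

\section{Pointwise estimate}

For a Borel function $F:\R^3\to[0,\infty]$ and $j=1,2$, define
\[
 M_jF(q)=\sup_{\rho>0}\frac1\rho\int_{-\rho}^{\rho}F(\e^{\tau X_j}q)\,d\tau .
\]
Rational $\rho$ suffice in the supremum, so $M_jF$ is Borel. The
Hardy--Littlewood maximal theorem \cite[Chapter~I, Theorem~1]{St} states
that, for $1<p<\infty$ and $\psi\ge0$, the function
$t\mapsto\sup_{\rho>0}\rho^{-1}\int_{t-\rho}^{t+\rho}\psi$ has $L^p(\R)$ norm
at most $C_p\|\psi\|_{L^p(\R)}$. Together with Fubini's theorem, it yields
\begin{equation}\label{HL}
 \|M_jF\|_{L^p(\R^3)}\le C_p\|F\|_{L^p(\R^3)},\qquad j=1,2 .
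\end{equation}
For $j=2$, one first composes $F$ with the map
$S(x,y,z)=(x,y,z+|x|^\alpha y)$, which preserves Lebesgue measure and
satisfies $\e^{\tau X_2}S(x,y,z)=S(x,y+\tau,z)$.

Fix $f\in C^1(\R^3_+)$. Let $g=|Xf|$ on $\R^3_+$ and $g=0$ elsewhere, and set
\[
 G=M_1g+M_2g+M_1M_2g,\qquad H(u,r)=\int_0^{Kr}G(\gamma_u(t))\,dt .
\]
By \eqref{HL},
\begin{equation}\label{G}
 \|G\|_{L^p(\R^3)}\le C_p\|Xf\|_{L^p(\R^3_+)} .
\end{equation}

\begin{proposition}\label{pointwise}
If $u,v\in\Sigma$ and $d(u,v)<r$, then
\[
 |f(u)-f(v)|\le K^2\big(H(u,r)+H(v,r)\big).
\]
\end{proposition}

\begin{proof}
Reflecting $f$ in the variable $x$ reflects $g$, $G$ and $H$, so we may take
$u=(x,y)$ with $x\ge0$. Write $R=R(u,r)$; its area is $|R|=A\kappa r^2$. We
shall prove that
\begin{equation}\label{average}
 \frac1{|R|}\int_R|f(v)-f(w)|\,dw\le K^2H(v,r)
 \qquad\text{for every }v\in Q(u,r),
\end{equation}
where $dw=d\xi\,d\eta$. By Proposition \ref{box}, this applies to both points
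in the statement. The conclusion then follows by averaging
$|f(u)-f(v)|\le|f(u)-f(w)|+|f(v)-f(w)|$ over $w\in R$.

\step{Step 1.} Fix $v\in Q(u,r)$. For $w\in R$, let $\lambda,h,t$ be as in
\eqref{param}. The path from $v$ to $w$ in Lemma \ref{curves} has corners
$q=\gamma_v(t)$ and $q'=\e^{hX_1}q$, and each of its arcs takes time at most
$Kr$. Integrating the derivative of $f$ along the three arcs, we find
\begin{align*}
 |f(v)-f(q)|&\le Kr\,M_2g(q),\\
 |f(q)-f(q')|&\le Kr\,M_1g(q),\\
 |f(q')-f(w)|&\le Kr\,M_2g(q').
\end{align*}
Hence $|f(v)-f(w)|\le Kr\,\Phi(h,t)$, where for all $h,t\ge0$ we define
\[
 \Phi(h,t)=M_1g(\gamma_v(t))+M_2g(\gamma_v(t))
 +M_2g\big(\e^{hX_1}\gamma_v(t)\big).
\]
The first two terms do not depend on $h$. Applying the definition of $M_1$ to
the third one, we obtain
\begin{equation}\label{Phi}
 \int_0^{Kr}\Phi(h,t)\,dh\le Kr\,G(\gamma_v(t)).
\end{equation}

\step{Step 2.} We now integrate over $w=(\xi,\eta)\in R$. For fixed $\xi$,
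the substitution $\eta=y'+\lambda t$ is affine, and
$d\eta=\lambda\,dt\le A\kappa\,dt$ by \eqref{lambda}. Next we substitute
$\xi=x'+h$. Since $h$ and $t$ stay in $[0,Kr]$, Step 1 and \eqref{Phi} give
\[
 \frac1{|R|}\int_R|f(v)-f(w)|\,dw
 \le\frac{Kr\cdot A\kappa}{A\kappa r^2}
 \int_0^{Kr}\!\!\int_0^{Kr}\Phi(h,t)\,dh\,dt
 \le K^2H(v,r).
\]
This is \eqref{average}.
\end{proof}

\section{Proof of the trace theorem}

We use Hardy's inequality \cite[Theorem~327]{HLP}: for $1<p<\infty$ and
measurable $\psi\ge0$,
\begin{equation}\label{Hardy}
 \int_0^\infty\Big(\frac1r\int_0^r\psi(t)\,dt\Big)^p dr
 \le\Big(\frac{p}{p-1}\Big)^p\int_0^\infty\psi(t)^p\,dt .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $I$ be the left-hand side of \eqref{trace}, and put
\[
 W(u,r)=\frac{H(u,r)^p}{r^p\,\mu(B(u,r))}.
\]
Take $u\ne v$ and write $\delta=d(u,v)$. If $\delta<r<2\delta$, the balls
$B(u,r)$ and $B(v,r)$ lie in $B(u,3\delta)$. By \eqref{doub}, each of them
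has measure at most $C_\alpha\mu(B(u,\delta))$. Proposition \ref{pointwise}
then gives
\[
 \frac{|f(u)-f(v)|^p}{\delta^{p}\,\mu(B(u,\delta))}
 \le C_{\alpha,p}\big(W(u,r)+W(v,r)\big).
\]
Integrating over $r\in(\delta,2\delta)$ and recalling that $ps=p-1$, we get
\[
 \frac{|f(u)-f(v)|^p}{\delta^{ps}\,\mu(B(u,\delta))}
 \le C_{\alpha,p}\int_{d(u,v)}^{\infty}\big(W(u,r)+W(v,r)\big)\,dr .
\]
Now integrate in $u$ and $v$. The two terms on the right contribute equally,
by symmetry. By Tonelli's theorem, and by \eqref{Hardy} after rescaling $r$
by the factor $K$,
\begin{align*}
 I&\le C_{\alpha,p}\int_\Sigma\int_0^\infty
     W(u,r)\,\mu(B(u,r))\,dr\,d\mu(u)\\
  &=C_{\alpha,p}\int_\Sigma\int_0^\infty
     \Big(\frac1r\int_0^{Kr}G(\gamma_u(t))\,dt\Big)^p dr\,d\mu(u)\\
  &\le C_{\alpha,p}\int_{\R^2}\int_0^\infty
     G(x,y+t,|x|^\alpha t)^p\,|x|^\alpha\,dt\,dx\,dy .
\end{align*}
For fixed $x\ne0$, the linear map $(y,t)\mapsto(y+t,|x|^\alpha t)$ is a
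bijection of $\R\times[0,\infty)$ with determinant $|x|^\alpha$. The last
integral therefore equals $\int_{\R^3_+}G^p\,dx\,dy\,dz$, and \eqref{trace}
follows from \eqref{G}.
\end{proof}

\end{document}
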